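\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Hh}{\mathsf H}
\newcommand{\Ii}{\mathsf I}
\newcommand{\cen}{\mathsf c}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}

\title{The second-order constant in the maximum overlap\\ of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $d\ge3$, two independent random $d$-regular graphs on $n$ vertices can be aligned so as to share $n+\Theta(n/\log n)$ edges. D'Ascenzo and Michielan proved this, and placed the second-order constant between explicit numbers $a_d\approx\log d-1$ and $b_d\approx2\log d-2$. We show that, as $d\to\infty$, both the lower and the upper limiting constants equal $b_d-e^{-d+O(\log d)}$. For every $d\ge3$, we show that they lie strictly between $2a_d$ and $b_d$, so neither of the two first-moment predictions is correct. The upper bound comes from vertices that cannot be attached to a common core. The lower bounds come from a general theorem which converts the entropy of long cycles into common edges, at the rate of one edge per $\log n$ units of entropy.
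\end{abstract}

\section{Introduction}

A basic way to compare two unlabelled graphs is to place one on top of the other and count the edges that coincide. For two independent random graphs, the best such count measures how much similarity arises by chance. It is therefore a benchmark for graph alignment and for the graph edit distance.

\begin{definition}[Overlap and surplus]
For graphs $G_1,G_2$ on $[n]$, the \emph{maximum overlap} and the \emph{surplus} are
\[
M_n=\max_{\pi\in\mathfrak S_n}|\pi(E(G_1))\cap E(G_2)|,\qquad S_n=M_n-n.
\]
\end{definition}

We take $G_1,G_2$ to be independent uniform simple $d$-regular graphs, with $d\ge3$ fixed and $dn$ even. Their edge edit distance is then $(d-2)n-2S_n$. Let $\gamma_d^-$ be the supremum of those $\gamma$ for which $S_n\ge\gamma n/\log n$ with high probability. Let $\gamma_d^+$ be the infimum of those $\gamma$ for which $S_n\le\gamma n/\log n$ with high probability.

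\paragraph{Related work}
The Hamiltonicity theorem of Robinson and Wormald~\cite{RW} gives $S_n\ge0$ with high probability. D'Ascenzo and Michielan~\cite{DM} found the order of the surplus, proving that $a_d\le\gamma_d^-\le\gamma_d^+\le b_d$, where
\[
a_d=\log(d-1)+\frac{d-2}2\log\frac{d-2}d,\qquad b_d=d\log(d-1)-(d-2)\log(d+1).
\]
To our knowledge, these are the best previous bounds. The lower bound aligns the short cycle factors of Kahn, Lubetzky and Wormald~\cite{KLW}. The upper bound is a first-moment count of common subgraphs of minimum degree two, and it would give $2a_d$ if these subgraphs had to be spanning. The gap between the bounds, which is about $\log d$, is the main question raised in~\cite{DM}.

For Erd\H os--R\'enyi graphs of polynomial average degree, the leading order of the overlap was determined by Ding, Du and Gong~\cite{DDG}. Its algorithmic aspects were studied further by Du, Gong and Huang~\cite{DGH}.

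\subsection{Main results}

We first show that the first-moment constant is never attained.

\begin{theorem}[Second-order upper bound]\label{thm:upper}
There is an absolute constant $c>0$ such that $\gamma_d^+\le b_d-c\,d^{-3}e^{-d}$ for every $d\ge3$.
\end{theorem}

In the other direction, we more than double the previous constant.

\begin{theorem}[Lower bound in every degree]\label{thm:all}
For every $d\ge3$, we have $\gamma_d^->2a_d$.
\end{theorem}

For $d=3$, this raises the lower constant from $0.1438$ to more than $\log(4/3)>0.2876$. It also shows that the upper bound cannot be brought down to $2a_d$, a possibility discussed in~\cite{DM}. Since $b_d-2a_d\sim2/d$, these two theorems already leave a gap of only $O(1/d)$. For large degree, we can do much better.

\begin{theorem}[Lower bound in large degree]\label{thm:large}
For all sufficiently large $d$, we have $\gamma_d^-\ge b_d-d^{15}e^{-d}$.
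\end{theorem}

\begin{corollary}[The second-order constant]
As $d\to\infty$, both $\gamma_d^-$ and $\gamma_d^+$ equal $b_d-e^{-d+O(\log d)}$.
\end{corollary}

\begin{center}
\begin{tabular}{lcc}
\toprule
 & Lower bound on $\gamma_d^-$ & Upper bound on $\gamma_d^+$\\
\midrule
\cite{DM}, every $d\ge3$ & $a_d$ & $b_d$\\
This paper, every $d\ge3$ & strictly above $2a_d$ & $b_d-c\,d^{-3}e^{-d}$\\
This paper, large $d$ & $b_d-d^{15}e^{-d}$ & $b_d-c\,d^{-3}e^{-d}$\\
\bottomrule
\end{tabular}
\end{center}

We do not prove that $\gamma_d^-=\gamma_d^+$ for a fixed $d$. This part of the question in~\cite{DM} remains open.

\subsection{Further results}

Both lower bounds follow from Theorem~\ref{thm:transfer}, which reduces the problem to a local one. It suffices to describe how the vertices outside a long cycle can be attached to it in the same way in both graphs, and to compute the entropy cost of doing so. No theorem on cycle factors is needed.

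Several ingredients have precedents. Comparing two alignments through the orbits of their quotient is standard in random graph matching; see Wu, Xu and Yu~\cite{WXY}. Collecting extra edges along stars is an idea from~\cite{DM}. Our version of it, Lemma~\ref{lem:stars}, is proved by an argument in the spirit of the leftover hash lemma~\cite{ILL}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} introduces the models and tools. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:transfer} proves the conversion of entropy into overlap, and Section~\ref{sec:lower} applies it to obtain Theorems~\ref{thm:all} and~\ref{thm:large}. Section~\ref{sec:discussion} lists open questions. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $\Hh$ and $\Ii$ denote entropy and mutual information. Following~\cite{DM}, put
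\[
f_d(x)=-2(1-x)\log(1-x)+2x\log[d(d-1)]-d\log d+(d-2x)\log(d-2x).
\]
Direct calculation gives $f_d(1)=2a_d$ and $f_d''(x)=-\frac{2(d-2)}{(1-x)(d-2x)}$. The maximum of $f_d$ is $f_d(\frac d{d+1})=b_d$.

\subsection{The configuration model}

We work with uniform pairings of $dn$ half-edges, ignoring loops and multiplicities when computing overlaps. Such a pairing is simple with probability bounded away from zero, and it is then a uniform $d$-regular graph~\cite{W}. It is therefore enough to prove our results for two independent pairings.

If a function $F$ of a uniform pairing of $j$ points changes by at most $C$ when two pairs are switched, the Azuma--Hoeffding inequality gives~\cite{W}
\begin{equation}\label{eq:azuma}
\Pp(|F-\Ee F|\ge y)\le2\exp\bigl(-y^2/(C^2j)\bigr).
\end{equation}
The same holds for two independent pairings with $j$ points in total. A switching changes $M_n$ by at most two, so we obtain the following.

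\begin{lemma}[Amplification]\label{lem:amp}
If $\Pp(M_n\ge m_n)\ge\exp(-o(n/\log^2n))$, then $M_n\ge m_n-o(n/\log n)$ with high probability.
\end{lemma}

We use Hoeffding's inequality also for sampling without replacement~\cite{Ho}. Finally, let $A,B$ be discrete random variables, where $A$ takes at most $Q$ values. Write $p(A)$ and $p(A\mid B)$ for the probability and the conditional probability of the realised value of $A$. Markov's inequality gives
\begin{equation}\label{eq:info}
\Pp\bigl(-\log p(A)>\log Q+y\bigr)\le e^{-y},\qquad \Pp\bigl(p(A)>e^yp(A\mid B)\bigr)\le e^{-y}.
\end{equation}

\subsection{Planting a long cycle}

Let $v/n\to x\in(1/2,1)$, and let $Z$ count the rooted directed cycles of length $v$ in the pairing.

\begin{lemma}[Long cycles]\label{lem:cycles}
We have $\Ee Z=\exp(nf_d(v/n)/2+O(\log n))$ and $\Ee Z^2\le n^{O(1)}(\Ee Z)^2$.
\end{lemma}

Much finer information on long cycles was obtained by Garmo~\cite{G}. A short proof of the lemma is given in Appendix~\ref{app:cycles}.

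In the \emph{planted model}, we choose a uniform $v$-set $K\subseteq[n]$, and an in-half-edge and an out-half-edge at each of its vertices. We order $K$ uniformly and join consecutive vertices, out to in, to form a cycle. All other half-edges are paired uniformly. The resulting pairing has density $Z/\Ee Z$ with respect to the uniform one, and the planted cycle is uniform among its $Z$ cycles. We put $U=[n]\setminus K$.

With high probability, linearly many pairs outside the cycle have both ends in $K$. Choose $\lfloor n/\sqrt{\log n}\rfloor$ of them at random, or all of them if there are fewer. These are the \emph{reserve pairs}, and their half-edges are the \emph{stubs}. The \emph{environment} $\Xi$ consists of $K$, the in- and out-half-edges, the set of stubs, and all pairs that are neither on the cycle nor in the reserve. Given $\Xi$, the order of $K$ and the pairing of the stubs are independent and uniform.

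\section{The upper bound}\label{sec:upper}

The count in~\cite{DM} looks only at the $2$-core of the common graph. However, almost every vertex outside the core must also lie on a common edge, and we show that this is exponentially unlikely. In this section, $c$ denotes positive absolute constants.

\subsection{Common cores}

A \emph{witness} with parameters $(v,t)$ consists of $v$-sets $K_1,K_2$, a bijection $\phi:K_1\to K_2$, and a set of pairs in each pairing. The two sets of pairs must form simple graphs on $K_1$ and $K_2$ that correspond under $\phi$, with $v+t$ edges and minimum degree at least two. We recall the enumeration of~\cite[Section~4]{DM}. Choosing the sets, the bijection, the degrees, the half-edges and the graph bounds the expected number of witnesses by
\[
\binom nv^2v!\binom{v+2t-1}{2t}\Bigl(\frac{d^2(d-1)^2}2\Bigr)^ve^{O_d(t)}(2v+2t-1)!!\left(\frac{(dn-2v-2t-1)!!}{(dn-1)!!}\right)^2.
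\]
Put $t_*=\lceil(b_d+1)n/\log n\rceil$. By Stirling's formula, uniformly in $v$ and $t\le t_*$, this is at most
\begin{equation}\label{eq:first}
\exp\bigl(nf_d(v/n)-t\log n+o(n)\bigr).
\end{equation}

\subsection{Stranded vertices}

Fix a witness and put $U_i=[n]\setminus K_i$. A vertex $w\in K_1$ is \emph{closed} if it has degree two in the witness and $\phi(w)$ has no neighbour in $U_2$. A vertex of $U_1$ is \emph{stranded} if all its neighbours are closed. A stranded vertex lies on no common edge under any permutation extending $\phi$.

\begin{lemma}[Many stranded vertices]\label{lem:stranded}
Let $\delta=1/(10d)$, and suppose that $|(d+1)(1-v/n)-1|\le\delta$ and $t\le t_*$. Conditional on the presence of a given witness, the probability that at most $t_*$ vertices are stranded is at most $\exp(-c\,d^{-3}e^{-d}n)$ for large $n$.
\end{lemma}

\begin{proof}
The remaining half-edges are paired uniformly and independently in the two graphs. The fraction of them lying on $U_i$ is $q\le(1+\delta)/(d-1)+o(1)$. Hence $(1-q)^{d-2}\ge e^{-1-3\delta}$ and $(1-q)^d\ge c$.

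First expose $G_2$. All but $2t=o(n)$ vertices of the witness have degree two. By~\eqref{eq:azuma}, at least $e^{-1-4\delta}v$ vertices are closed, except with probability $\exp(-cn/d^3)$.

Now expose $G_1$ in $\lfloor n/(100d^3)\rfloor$ rounds. In each round, take a vertex of $U_1$ with no exposed half-edge and reveal its $d$ pairs. Such a vertex exists, since a round touches at most $d+1$ vertices. The closed vertices initially carry at least $n/6$ free half-edges, and the rounds use at most a fraction $\delta/5$ of these. Each revealed pair therefore reaches a closed vertex with conditional probability at least $(1-q)e^{-1-5\delta}$. So each round finds a stranded vertex with conditional probability at least $ce^{-d}$. Comparison with a binomial variable completes the proof, since $t_*=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $S_n>0$, and consider the common graph of an optimal alignment. Its $2$-core is a witness, whose excess $t$ equals $S_n$ plus the number of tree components of the common graph. Deleting an edge lowers the excess of the $2$-core by zero or one. Thus $t\ge t_*$ would give a witness of excess exactly $t_*$, which by~\eqref{eq:first} has probability $o(1)$. We may therefore assume $S_n\le t\le t_*$. Stranded vertices are tree components, so there are at most $t_*$ of them.

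In the range of $v$ covered by Lemma~\ref{lem:stranded}, we have $f_d''\le-cd$. By concavity, $f_d(v/n)\le b_d-cd^{-3}$ outside that range. Combining this with the lemma and~\eqref{eq:first}, for every $v$ the expected number of witnesses with at most $t_*$ stranded vertices is at most
\[
\exp\bigl((b_d-c\,d^{-3}e^{-d})n-t\log n+o(n)\bigr).
\]
Summing over $v$ and over $t\ge(b_d-c\,d^{-3}e^{-d}+\varepsilon)n/\log n$ gives $o(1)$ for every $\varepsilon>0$.
\end{proof}

\section{From entropy to overlap}\label{sec:transfer}

We plant a long cycle in each graph and align the two cycles piece by piece. The vertices outside the cycles must also be covered, and this restricts which vertices of the cycles may be matched. We express the restriction by types.

Fix $x\in(1/2,1)$. A \emph{labelling scheme} specifies, for every sequence $v=xn+o(n)$, a set $\cT$ of at most $\exp(\log^{1/4}n)$ types and two possibly randomised rules. Rule $i$ produces from the environment a map $\tau_i:K\to\cT$. We require that the type of a vertex determines its number of stubs, and that the vector $(v_a)_{a\in\cT}$ of type counts has the same law under both rules.

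Sample this vector. Conditionally on it, sample $(\Xi_1,\tau_1)$ and $(\Xi_2,\tau_2)$ independently. Let $\phi:K_1\to K_2$ be a uniform type-preserving bijection.

\begin{definition}[Complexity and cost]
The scheme has \emph{complexity} $\theta$ and \emph{cost} $\lambda$ if the following hold.
\begin{itemize}
\item[(L1)] For large $n$, we always have $v!/\prod_av_a!\le e^{\theta n}$.
\item[(L2)] $\Hh(\phi\mid\Xi_1,\Xi_2)\ge\log v!-\lambda n-o(n)$.
\item[(L3)] With high probability, $\phi$ extends to a permutation of $[n]$ under which at least $n-v-o(n/\log n)$ edges with an end in $U_1$ are common.
\end{itemize}
\end{definition}

\begin{theorem}[Entropy to overlap]\label{thm:transfer}
Fix $d\ge3$. If a labelling scheme has complexity $\theta$ and cost $\lambda$, and $\Gamma:=f_d(x)-\lambda>3\theta$, then $\gamma_d^-\ge\Gamma$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item \emph{Cut the cycles.} We cut both cycles into $s\approx\Gamma n/\log n$ chains and match chains with equal type sequences. Together with (L3), this gives about $n-s$ common edges.
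\item \emph{Move the entropy to the ends.} There are many such alignments. We show that they induce $(2s)!^{\,1-\varepsilon}$ different bijections between the $2s$ ends of the chains.
\item \emph{Build common stars.} Within so large a family, some bijection aligns almost $2s$ reserve pairs. The overlap becomes about $n+s$.
\end{enumerate}

\subsection{Chains and the joint model}

Fix $\Gamma'\in(3\theta,\Gamma)$, then $\eta\le1/10$ with $1/\eta$ an integer, and finally a sufficiently large integer $k\ge1/\eta$. Put
\[
\ell=\Bigl\lfloor\frac{x\log n}{k\Gamma'}\Bigr\rfloor,\qquad s=\Bigl\lfloor\frac{xn}{k\ell}\Bigr\rfloor\sim\frac{\Gamma'n}{\log n},\qquad N=ks,\qquad v=N\ell.
\]
Factors $e^{o(n)}$ and $N^{o(N)}$ are then interchangeable. Also $d^{2\ell}\le N^{C_0/k}$, where $C_0$ does not depend on $\eta$ or $k$.

Order $K_1$ uniformly and split the order into $s$ \emph{chains} of $k\ell$ vertices. Split each chain into $k$ \emph{segments} of $\ell$ vertices. Transport the chains to $K_2$ by $\phi$, and put them there in a uniformly random order. Close both orders into cycles, and pair the stubs uniformly and independently. This is the \emph{joint model}. Each of $G_1,G_2$ has the planted law.

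The \emph{word} of a segment or chain is its sequence of types. Define a probability vector on $\cT$ by
\[
p_a=\Bigl(1-\frac1{\log n}\Bigr)\frac{v_a}v+\frac1{|\cT|\log n}.
\]
A segment word $(w_1,\dots,w_\ell)$ is \emph{light} if $\prod_jp_{w_j}\ge N^{-2/(5k)}$, and \emph{heavy} otherwise. There are at most $W:=N^{2/(5k)}$ light words.

We have $-\log p_a\le2\log^{1/4}n$. By (L1), the mean of $-\sum_j\log p_{w_j}$ for a random segment is at most $(\theta/\Gamma'+o(1))(\log N)/k$, and $\theta/\Gamma'<1/3$. By Hoeffding's inequality, a given segment is heavy with probability $\exp(-\Omega(\sqrt{\log n}))$. In particular, with high probability only $o(N)$ segments are heavy.

Let the \emph{census} $\cen$ record the number of chains with each word; it is the same in both graphs. We can describe it by giving the type counts, the multiplicities of the at most $N^{2/5}$ chain words made of light segments, and a list of the other chain words. Hence
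\begin{equation}\label{eq:census}
\Hh(\cen)=O(n/\log^4n).
\end{equation}

\begin{lemma}[Change of measure]\label{lem:measure}
Suppose that an event concerning $(G_1,G_2)$ has probability bounded away from zero in the joint model. Then it has probability $\exp(-O(n/\log^3n))$ for two independent uniform pairings.
\end{lemma}

\begin{proof}
Given the environments, the types and the order of $K_1$, the order of $K_2$ is uniform among those with the same census. Moreover, the law of the census given the environments and types depends only on the type counts. The two planted graphs, with their cycles and types, are therefore conditionally independent given $\cen$. So the joint model has density at most $1/p(\cen)$ with respect to two independent planted models. By~\eqref{eq:census} and Markov's inequality, this density is at most $\exp(n/\log^3n)$ with high probability. Finally, Lemma~\ref{lem:cycles} and the Cauchy--Schwarz inequality show that an event of probability $P$ for two independent planted models has probability at least $n^{-O(1)}P^2$ for uniform pairings.
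\end{proof}

\subsection{The entropy of the segment pairs}

The \emph{head} of a segment is the in-half-edge of its first vertex, and its \emph{tail} is the out-half-edge of its last vertex. The $N$ cycle pairs joining a tail to a head are \emph{links}, and the $N-s$ links inside chains are \emph{inner links}.

Let $\cZ_i$ consist of the pairs of $G_i$ other than links and reserve pairs, together with the sets of heads, tails and stubs. It does not say which pairs lie on the cycle. Let $\cZ$ consist of $\cZ_1$, $\cZ_2$ and the number of segments with each word.

Let $\sigma_i$ be the set of segments of $G_i$. Number the heads of $G_1$ in a fixed way. Let $X_t$ be the pair formed by the segment at the $t$-th head and its image under $\phi$, and put $X=(X_1,\dots,X_N)$. Write $\mu$ for the law of $X$ given $\cZ$, and $X'$ for a sample from $\mu$. The construction has two properties.
\begin{itemize}
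\item[(P1)] Given $(\Xi_i,\tau_i,\sigma_i)_{i=1,2}$, which determine $\cZ$, the matching of $\sigma_1$ with $\sigma_2$ is uniform among word-preserving matchings.
\item[(P2)] Given these data and $X$, the \emph{arrangement} of the segment pairs into an unordered set of $s$ chains is uniform among the $N!/s!$ possibilities.
\end{itemize}

\begin{lemma}[Entropy of segment pairs]\label{lem:beta}
There is $p_0>0$ such that, with probability at least $p_0$, there are numbers $\beta_t\in[-1/k,C_0/k]$, determined by $(\cZ,X)$, with $\sum_t\beta_t\ge s$ and
\begin{equation}\label{eq:spread}
\mu(X'_J=X_J)\le N^{-|J|-\beta(J)+o(N)}\quad\text{for all }J\subseteq[N].
\end{equation}
Here $X_J=(X_t)_{t\in J}$ and $\beta(J)=\sum_{t\in J}\beta_t$.
\end{lemma}

\begin{proof}
By size-biasing, the entropy of the planted cycle given $G_i$ is at least $\log\Ee Z$. Given $G_i$, there are $e^{o(n)}$ possibilities for $\cZ_i$, and $\sigma_i$ determines the cycle up to its root. Hence $\Hh(\sigma_i\mid\cZ_i)\ge nf_d(x)/2-o(n)$. Conditional independence given $\cen$ and~\eqref{eq:census} then yield
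\[
\Hh(\sigma_1,\sigma_2\mid\cZ)\ge nf_d(x)-o(n).
\]
Given the environments, $\sigma_1$ is independent of $\phi$, and $\sigma_2$ has $v!/N!$ possible values. So (L2) gives $\Hh(\phi\mid\Xi_1,\Xi_2,\sigma_1,\sigma_2)\ge\log N!-\lambda n-o(n)$. Since $\cZ$ is a function of these conditioning variables and $\cen$, we conclude that
\[
\Hh(X\mid\cZ)\ge\log N!+\Gamma n-o(n).
\]
Given $\cZ$, there are at most $N!\,d^{2v}$ values of $X$. Fix $\Gamma''\in(\Gamma',\Gamma)$. By~\eqref{eq:info}, with probability bounded away from zero,
\begin{equation}\label{eq:total}
-\log\mu(X)\ge\log N!+\Gamma''n.
\end{equation}

Put $\kappa_t=-\log\mu(X_t\mid X_1,\dots,X_{t-1})$, so that $\sum_t\kappa_t=-\log\mu(X)$. Let $\beta_t$ be $\kappa_t/\log N-1$, truncated to $[-1/k,C_0/k]$. Each $X_t$ has at most $Nd^{2\ell}$ values. By~\eqref{eq:info}, truncation from above lowers $\sum_t\beta_t$ by $O(N/\log N)$ in expectation. Hence, apart from an event of probability $o(1)$, \eqref{eq:total} implies $\sum_t\beta_t\ge s$.

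Truncation from below rarely occurs. Under the conditioning in (P1), and given $X_1,\dots,X_{t-1}$, the pair $X_t$ is uniform among $n_t$ possibilities. Here $n_t$ is the number of unmatched segments of $\sigma_2$ with the appropriate word. At most $WN^{1-1/(2k)}=o(N)$ light segments have $n_t<N^{1-1/(2k)}$. By the second bound in~\eqref{eq:info}, with high probability $\kappa_t\ge(1-1/k)\log N$ for all but $o(N)$ indices.

Finally, for fixed $J$,
\[
\Ee\Bigl[\mu(X'_J=X_J)\,e^{\sum_{t\in J}\kappa_t}\Bigm|\cZ\Bigr]\le\sum_{y}\mu(X'_J=y_J)\prod_{t\notin J}\mu(y_t\mid y_1,\dots,y_{t-1})\le1.
\]
For the last inequality, sum first over the coordinates outside $J$, in decreasing order. Markov's inequality and a union bound over the $2^N$ sets $J$ give~\eqref{eq:spread}.
\end{proof}

\subsection{Comparing two alignments}

Let $\alpha^-_X$ be the bijection from the heads of $G_1$ to those of $G_2$ induced by $X$. Define $\alpha^+_X$ on the tails in the same way. For another possible value $X'$, put
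\[
\psi^\pm=(\alpha_X^\pm)^{-1}\alpha_{X'}^\pm,\qquad J=\{t:X'_t=X_t\}.
\]
The \emph{orbit graph} is the bipartite multigraph whose vertices are the orbits of $\psi^-$ and of $\psi^+$. Each $G_1$-segment of $X'$ gives an edge, joining the orbit of its head to the orbit of its tail. Every $t\in J$ gives an isolated edge. Let $r$ be the number of edges in a spanning forest of the other components.

\begin{lemma}[The cost of orbits]\label{lem:orbits}
If $o(N)$ segments are heavy, then for all $J_0$ and $r_0$,
\[
\mu(J=J_0,\ r=r_0)\le\mu(X'_{J_0}=X_{J_0})\,N^{-(1-\frac1{2k})r_0+o(N)}.
\]
\end{lemma}

\begin{proof}
Condition on the data in (P1) for $X'$, and on $X'_{J_0}=X_{J_0}$. The remaining matching is uniform among word-preserving ones. The number of heavy segments is part of $\cZ$, so it is still $o(N)$.

For a matching with $J=J_0$ and $r=r_0$, root the spanning forest. Remove the edges whose depth lies in the least popular residue class modulo $\lceil\log n\rceil$, and call the remaining $r_0-o(N)$ edges \emph{marked}. For each marked edge, record its depth in the pruned forest, and whether its lower endpoint is an orbit of $\psi^-$ or of $\psi^+$. There are $e^{o(n)}$ possible records.

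The record and the partners of the unmarked segments determine the whole matching. To see this, treat the marked edges in order of decreasing recorded depth. When an edge is treated, the partners of all other edges at its lower endpoint are known. Thus $\psi^\pm$ is known at every point of that orbit except one. Tracing the orbit backwards from this point determines the missing value, and hence the partner.

If $r_w$ marked segments have word $w$, a given record therefore has probability at most $1/\prod_wr_w!$. Let $r'=r_0-o(N)$ be the number of light marked segments. Then $1/\prod_wr_w!\le W^{r'}/r'!\le(W/N)^{r'}e^N$, which proves the lemma.
\end{proof}

A component of the orbit graph is \emph{small} if it has at most $k_1:=\eta^{-2}$ edges. It is \emph{standard} if the segment pairs of $X'$ that form its edges use only segments of $\sigma_1$ and $\sigma_2$. In that case, $\psi^-$ and $\psi^+$ permute its segments in the same way. So a standard component has exactly two vertices, which are orbits of equal length.

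\begin{lemma}[Small components]\label{lem:small}
With high probability, $(\cZ,X)$ is such that, for every $X'$, only $o(N)$ small components are non-standard.
\end{lemma}

\begin{proof}
Call two segments of $\sigma_i$ \emph{near} if their heads are at distance at most $2k_1\ell$ in $\cZ_i$. Each segment is near at most $\Delta=d^{2k_1\ell+1}$ others. Call $t$ \emph{irregular} if one of the following holds.
\begin{itemize}
\item[(a)] The word of $X_t$ occurs fewer than $N^{1-1/(2k)}$ times.
\item[(b)] A segment of $X_t$ meets a cycle of length at most $2k_1\ell$ in $\cZ_1$ or $\cZ_2$.
\item[(c)] For some $1\le j\le k_1$, the pair $X_t$ belongs to a cyclic sequence of $2j$ distinct segment pairs, none satisfying (a), in which consecutive pairs are alternately near in $G_1$ and near in $G_2$.
\end{itemize}
With high probability, there are $o(N)$ irregular indices. For (a), this follows from the bound on $W$. For (b), any $j=O(\log n)$ prescribed pairs occur in the planted model with probability at most $(C/n)^j$, for a constant $C$. The expected number of cycles in (b) is thus $N^{O(k_1/k)}$. For (c), property (P1) bounds the expected number of sequences by
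\[
\sum_{j\le k_1}(N\Delta)^{2j}\bigl(N^{1-1/(2k)}-2j\bigr)^{-2j}=N^{O(k_1^2/k)}.
\]
Both exponents are below $1/2$ when $k$ is large.

Consider a small non-standard component. Let $P^-$ and $P^+$ be the sets of $t$ for which the $G_1$-head, respectively the $G_1$-tail, of $X_t$ lies in the component. Orbits are invariant under $\psi^\pm$. Hence, in each graph, the segments of $X'$ in the component join the heads of $X_{P^-}$ to the tails of $X_{P^+}$. This defines bijections $\chi_1,\chi_2:P^-\to P^+$.

Suppose that $P^-=P^+$. Then in one graph we have two different systems of disjoint paths with the same heads and tails. Their symmetric difference has even degrees, so it contains a cycle. This gives an index of $P^-$ satisfying (b).

Otherwise, iterate $\chi_i$ from each element of $P^-\setminus P^+$ until it leaves $P^-$. This gives a bijection $P^-\setminus P^+\to P^+\setminus P^-$ that sends each pair to one near it in $G_i$. The two bijections contain an alternating cycle, so some index satisfies (a) or (c).

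In both cases, $P^-\cup P^+$ contains an irregular index. Each index arises in this way from at most two components.
\end{proof}

\subsection{Many bijections between the ends}

Let $\cY$ consist of the inner links of both graphs, the restriction of $\alpha_X^-$ to the first heads of the chains, and the restriction of $\alpha_X^+$ to their last tails. Write $\mathcal L$ for the inner links of $G_1$, viewed as a map from tails to heads. If some arrangement of $X'$ gives the same value of $\cY$, then:
\begin{itemize}
\item[(C1)] $\psi^-$ fixes every first head, and $\psi^+$ fixes every last tail;
\item[(C2)] $\psi^-\mathcal L=\mathcal L\psi^+$ on the remaining tails.
\end{itemize}
Indeed, the inner links of $G_2$ equal both $\alpha_X^-\mathcal L(\alpha_X^+)^{-1}$ and $\alpha_{X'}^-\mathcal L(\alpha_{X'}^+)^{-1}$. We call $X'$ \emph{consistent} with the arrangement of $X$ if (C1) and (C2) hold. In that case, $\psi^-$ and $\psi^+$ have the same cycle type. Let $z$ be the number of orbits of $\psi^-$.

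A chain is \emph{good} if its $\beta$-sum is at least $1-\eta$, and every interval of its segments has $\beta$-sum at least $-\eta$. An arrangement is \emph{good} if at most $\eta s$ chains are not good. The $\beta_t$ have mean at least $1/k$ and range $O(1/k)$. By (P2) and Hoeffding's inequality, a given chain fails to be good with probability at most $k^2e^{-\Omega(\eta^2k)}\le\eta^2$. So the arrangement is good with conditional probability at least $1-\eta$.

\begin{lemma}[Orbit inequality]\label{lem:ineq}
Assume the conclusions of Lemmas~\ref{lem:beta} and~\ref{lem:small}. If $X'$ is consistent with a good arrangement, then for large $n$,
\[
|J|+\beta(J)+\Bigl(1-\frac1{2k}\Bigr)r\ge z+s-9\eta s.
\]
\end{lemma}

\begin{proof}
Call an orbit \emph{short} if its length is between $2$ and $1/\eta$, and \emph{long} if it is larger. Suppose that each of $\psi^\pm$ has $F$ fixed points, $g$ short orbits and $h$ long orbits, so that $z=F+g+h$ and $h\le\eta N$. Let $g_0$ be the number of standard components whose orbits are short.

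\emph{The forest.} Give weight $0$ to the fixed points coming from $J$. Give weight $1/2$ to long orbits and to short orbits in standard components. Give weight $1-\eta$ to all other orbits.

A standard component not coming from $J$ has total weight one and contributes one edge to the forest. Next, consider a component that is not small, with $j$ long orbits and $j'$ other orbits. It contributes $j+j'-1$ edges. If $j\ge2$, this is at least $j/2+j'$. If $j\le1$, then one side of the component has no long orbit, so $j'>1/\eta$ and $j+j'-1\ge j+(1-\eta)j'$. In either case, the contribution is at least the weight. By Lemma~\ref{lem:small}, the remaining components have total weight $o(N)$. Hence
\begin{equation}\label{eq:forest}
r\ge2(1-\eta)(F-|J|)+g+(1-2\eta)(g-g_0)+h-o(N).
\end{equation}

\emph{Short orbits.} Take one of the $g_0$ standard components. By (C1), it contains no last segment of a chain. By (C2), the links carry its orbit of tails to a short orbit of heads, one position further along the chains. This defines an injective map, which can be iterated at most $k-1$ times before it reaches a short orbit outside the standard components. Thus $g_0\le(k-1)(g-g_0)$, that is, $g-g_0\ge g/k$. Since $(1-\frac1{2k})(1+\frac{1-2\eta}k)\ge1$ and $h/(2k)\le\eta s/2$, \eqref{eq:forest} gives
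\begin{equation}\label{eq:forest2}
\Bigl(1-\frac1{2k}\Bigr)r\ge2(1-2\eta)(F-|J|)+g+h-\frac{\eta s}2-o(N).
\end{equation}

\emph{Fixed points.} Consider one chain. Let $J'$ be the part of $J$ in it, and let $y$ count its segments outside $J$ whose head is fixed. The first head is fixed, and by (C2) so is the head following any segment of $J'$. Therefore $J'$ is the whole chain if $y=0$, and it consists of at most $y+1$ intervals otherwise. For a good chain, both cases give $\beta(J')+(1-4\eta)y\ge1-6\eta$. For any chain, the left side is at least $-1$. Summing over the chains,
\[
\beta(J)+(1-4\eta)(F-|J|)\ge(1-8\eta)s.
\]
Combining this with~\eqref{eq:forest2} proves the lemma.
\end{proof}

The first and last segments of the chains are the \emph{blocks}, and there are $m=2s$ of them in each graph. Let $\cV$ consist of $\cZ$, the inner links and the blocks of both graphs. Let $\Phi(\cV)$ be the set of bijections between the blocks induced by $\phi$, over all outcomes that have this value of $\cV$ and satisfy the event in (L3).

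\begin{proposition}[Many bijections]\label{prop:many}
With probability at least $p_0/4$, we have $|\Phi(\cV)|\ge m^{(1-6\eta)m}$.
\end{proposition}

\begin{proof}
Fix $(\cZ,X)$ with $o(N)$ heavy segments, satisfying Lemmas~\ref{lem:beta} and~\ref{lem:small}. The inner links of $G_1$ determine the arrangement of any $X'$. Hence, by (P2),
\[
p(\cY\mid\cZ)\le\frac{s!}{N!}\,\mu(X'\text{ is consistent}).
\]
Fix $X'$ and count the arrangements of $X$ with which it is consistent. There are at most $4^N$ choices for the first heads and last tails. By (C2), the map $\mathcal L$ is then determined by the image of one point in each of the other $z-s$ orbits of $\psi^+$. So a uniform arrangement is consistent with $X'$ with probability at most $4^NN^{z-s}s!/N!=N^{z-N+o(N)}$.

Group the $X'$ that are consistent with some good arrangement according to the $e^{o(n)}$ values of $(J,r,z)$. By~\eqref{eq:spread} and Lemmas~\ref{lem:orbits} and~\ref{lem:ineq}, each group has $\mu$-measure at most $N^{-z-s+9\eta s+o(N)}$. Averaging over the arrangement gives
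\[
\Ee\bigl[p(\cY\mid\cZ)\mathbf 1_{\{\text{good}\}}\bigm|\cZ,X\bigr]\le N^{-(N-s)}N^{-N-s+9\eta s+o(N)}=N^{-2N+9\eta s+o(N)}.
\]
By Markov's inequality, with probability at least $p_0/3$ the event in (L3) holds and
\begin{equation}\label{eq:flat}
p(\cY\mid\cZ)\le N^{-2N+10\eta s}.
\end{equation}

Given $\cZ$, there are at most $4^NN^{2(N-s)}d^{4s\ell}$ values of $\cV$. Moreover, $\cV$ and the bijection between the blocks determine $\cY$. Hence the outcomes that satisfy (L3), \eqref{eq:flat} and $|\Phi(\cV)|\le N^{(2-11\eta)s}$ have total probability at most $4^Nd^{4s\ell}N^{-\eta s}$. This is $o(1)$ for large $k$. Since $N^{(2-11\eta)s}\ge m^{(1-6\eta)m}$, the proposition follows.
\end{proof}

\subsection{Common stars}

The next lemma is proved in Appendix~\ref{app:stars}. In it, permutations of $[m]$ act on the first coordinate of $[m]\times[L]$.

\begin{lemma}[Common stars]\label{lem:stars}
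Fix $C$ and $\delta\in(0,1)$, and let $m,L\to\infty$ with $L\le\log m$. Let $R_1,R_2$ be independent uniform pairings of sets that contain $[m]\times[L]$ and have size at most $CmL$. Let $\Phi$ be a family of at least $m^{(1-\delta)m}$ permutations of $[m]$. Then, with probability at least $1/2$, some $\rho\in\Phi$ maps at least $(1-13\sqrt\delta)m$ pairs of $R_1$ to pairs of $R_2$, and these pairs form a forest on $[m]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $L\asymp\sqrt{\log n}$ be half the average number of stubs in a segment, rounded down. By Chebyshev's inequality, with high probability all but $o(m)$ blocks have at least $L$ stubs. Condition on a value of $\cV$ for which this and the conclusion of Proposition~\ref{prop:many} hold.

Types record the number of stubs, so every $\rho\in\Phi(\cV)$ matches blocks whose stubs are in the same positions. Discard the blocks with fewer than $L$ stubs, which shrinks the family by a factor at most $m^{o(m)}$. Number the stubs along each remaining block. Given $\cV$, the two reserve pairings are independent and uniform, so Lemma~\ref{lem:stars} applies with $\delta=7\eta$.

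Let $\rho$ be the bijection it provides. By the definition of $\Phi(\cV)$, some permutation of $[n]$ induces $\rho$ and makes the following edges common:
\begin{itemize}
\item $v-s$ edges inside the chains of the outcome that defines $\rho$;
\item $n-v-o(s)$ edges with an end outside those chains;
\item $(2-26\sqrt{7\eta}-o(1))s$ reserve edges between different blocks.
\end{itemize}
The edges of the first two kinds are recorded in $\cV$, so they are present in the actual graphs. The three sets are disjoint, because $k\ge3$. Hence $M_n\ge n+(1-70\sqrt\eta)s$ with probability bounded away from zero in the joint model.

By Lemmas~\ref{lem:measure} and~\ref{lem:amp}, we obtain $\gamma_d^-\ge(1-70\sqrt\eta)\Gamma'$. Let $\eta\to0$ and $\Gamma'\to\Gamma$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

We now construct two labelling schemes. Both start from the same forest. Put $\varrho=\lfloor\log\log n/(5\log d)\rfloor$. Each vertex of $U$ within distance $\varrho$ of $K$ chooses, by a fixed rule, a neighbour closer to $K$ as its parent. In this way, each vertex of $K$ becomes the root of a tree with at most $d\log^{1/5}n$ vertices. The number of possible tree shapes is well below $\exp(\log^{1/4}n)$.

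The other vertices of $U$ are \emph{discarded}. To bound their number, explore the ball of radius $\varrho$ around a vertex of $U$. If the vertex is discarded, then either the exploration closes a cycle, or at least $2^\varrho$ exposed pairs all land in $U$. This has probability $n^{-1+o(1)}+e^{-\Omega(2^\varrho)}=o(1/\log n)$. So, with high probability, $o(n/\log n)$ vertices are discarded.

\subsection{Every degree}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $x=1-\xi$ with $\xi$ small. Under both rules, let the type of a vertex be the shape of its tree together with its number of stubs. Any type-preserving bijection extends isomorphically to the trees, which gives (L3).

The trees have at most $|U|$ non-root vertices in total. Choosing their sizes, their shapes and the positions of the stubs shows that there are at most $\binom n{|U|}4^{|U|}e^{o(n)}$ type sequences. So (L1) holds with $\theta=\xi\log(1/\xi)+O(\xi)$. Since $\phi$ is uniform given the types, (L2) holds with $\lambda=\theta$.

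Now $f_d(1-\xi)=2a_d+2\xi\log(1/\xi)+O_d(\xi)$, and therefore
\[
\Gamma=2a_d+\xi\log(1/\xi)-O_d(\xi).
\]
For small $\xi$, this exceeds both $2a_d$ and $3\theta$. Theorem~\ref{thm:transfer} applies.
\end{proof}

\subsection{Large degree}

Fixing every tree in advance is wasteful when $d$ is large. We instead fix trees only around rare exceptional vertices, and attach all other vertices as leaves after $\phi$ has been chosen. Throughout this subsection, $x=d/(d+1)$, the degree $d$ is large, and implicit constants in $O(\cdot)$ are absolute.

For $u\in U$, let $j(u)$ be its number of distinct neighbours in $K$. Call $u$ \emph{low} if $j(u)<d/2$.

\begin{lemma}[Typical environments]\label{lem:typical}
There is an absolute constant $c_0>0$ such that the following hold with high probability.
\begin{itemize}
\item[(E1)] At most $e^{-2d}n$ vertices are low, and $\sum_{u\in U}e^{-j(u)}=O(e^{-d}n)$.
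\item[(E2)] A fraction $e^{-1}+O(1/d)$ of the vertices of $K$ have no neighbour in $U$.
\item[(E3)] Let $A\subseteq U$ and $Y\subseteq K$. If $|A|\le n/d^3$ and every vertex of $A$ has at least $12$ neighbours in $Y$, then $|Y|\ge5|A|$. If $|A|\ge n/(2d^3)$ and every vertex of $A$ has at least $d/10$ neighbours in $Y$, then $|Y|\ge2c_0d|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
A fraction $q=1/(d-1)+o(1)$ of the half-edges outside the cycle lie on $U$. Up to $o(1)$, a vertex of $U$ is low with probability at most $2^dq^{d/2}\le e^{-3d}$, and $\Ee e^{-j(u)}=e^{-d}(1+(e-1)q)^d$. A vertex of $K$ has no neighbour in $U$ with probability $(1-q)^{d-2}+o(1)$. Now (E1) and (E2) follow from~\eqref{eq:azuma}.

For (E3), note that $|U|\le n/d$. The probability that some $j$-subset of $U$ sends $hj$ pairs into some $z$-subset of $K$ is at most
\[
\binom nj\binom nz\binom{dj}{hj}\Bigl(\frac{2z}n\Bigr)^{hj}.
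\]
For $h=12$ and $z=5j$, this is $[O(d^{12}(j/n)^6)]^j$, which sums to $o(1)$ over $j\le n/d^3$. Next take $h=\lceil d/10\rceil$ and $z=\lfloor2c_0dj\rfloor$, with $j\ge n/(2d^3)$. Writing $y=dj/n\le1$, the bound is at most
\[
\Bigl[(2ed^3)^{1/d}\Bigl(\frac e{2c_0y}\Bigr)^{2c_0}\cdot2\cdot(4c_0y)^{1/10}\Bigr]^{dj}\le2^{-dj},
\]
provided $c_0$ is small and $d$ is large.
\end{proof}

\paragraph{The scheme.}
If the environment violates (E1)--(E3), each type records only this fact and the number of stubs. Suppose from now on that (E1)--(E3) hold.

A vertex of $K$ is an \emph{anchor} if it carries a stub or if its tree contains a low vertex. The other vertices of $K$ are \emph{plain}. Anchors keep their trees, and all other trees are dissolved. Each remaining vertex of $U$ that is adjacent to an anchor is added as a leaf to the tree of one such anchor. The type of an anchor records its tree shape and its number of stubs.

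The trees of the anchors contain $O(de^{-2d}n)$ vertices, since each non-root vertex in them is low or adjacent to an anchor. Let $U^*$ be the set of vertices of $U$ that are neither discarded nor in these trees. Then $n/(2d)\le|U^*|\le n/d$. No vertex of $U^*$ is low, and all its neighbours in $K$ are plain.

Let $v_0$ be the number of plain vertices. Call a plain vertex \emph{open} if it has a neighbour in $U^*$, and let $v_1$ be the number of open vertices. By (E2), $1-v_1/v_0=e^{-1}+O(1/d)$. A set $Y$ of $v_1$ plain vertices is \emph{valid} if
\begin{itemize}
\item every vertex of $U^*$ has at least $12$ neighbours in $Y$, and
\item all but at most $n/(2d^3)$ vertices of $U^*$ have at least $d/10$ neighbours in $Y$.
\end{itemize}
Choose a valid $Y$ uniformly. It specifies which vertices will be matched to open vertices of the other graph.

For a plain vertex, let $a$ indicate whether it is open and $b$ whether it lies in $Y$. Its type is $(a,b)$ under the first rule and $(b,a)$ under the second. Since $|Y|=v_1$, the types $(1,0)$ and $(0,1)$ are equally frequent. The two rules therefore give the same type counts.

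\begin{lemma}[Cost of the scheme]\label{lem:cost}
Valid sets exist. Conditions (L1) and (L2) hold with $\theta=2$ and $\lambda=O(d^{14}e^{-d})$.
\end{lemma}

\begin{proof}
Put $\Delta=\lceil d^{13}e^{-d}n\rceil$, and choose a uniform set of $v_1-\Delta$ plain vertices. A vertex $u\in U^*$ has fewer than $12$ neighbours in it with probability at most
\[
\binom{j(u)}{11}\bigl(e^{-1}+O(1/d)\bigr)^{j(u)-11}=O(d^{11}e^{-j(u)}).
\]
By Hoeffding's inequality, it has fewer than $d/10$ neighbours in the set with probability $e^{-\Omega(d)}$. By (E1) and Markov's inequality, with probability at least $1/2$ the set can be made valid by adding $\Delta$ vertices. Hence, the number of valid sets is at least
\begin{equation}\label{eq:valid}
\frac12\binom{v_0}{v_1-\Delta}\binom n\Delta^{-1}\ge\frac12\binom{v_0}{v_1}\binom n\Delta^{-2}\ge\binom{v_0}{v_1}e^{-O(d^{14}e^{-d}n)}.
\end{equation}
On the other hand, choosing the anchors, their types, the open vertices and $Y$ gives
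\begin{equation}\label{eq:multi}
\frac{v!}{\prod_av_a!}\le\binom{v_0}{v_1}^2e^{O(de^{-2d}n)}.
\end{equation}
For atypical environments, the left side is $e^{o(n)}$. This proves (L1).

The bijection $\phi$ maps $Y_1$ onto the open vertices of $K_2$, and the open vertices of $K_1$ onto $Y_2$. So the environments and $\phi$ determine the types, and
\[
\Hh(\phi\mid\Xi_1,\Xi_2)=\Hh(\tau_1,\tau_2\mid\Xi_1,\Xi_2)+\Ee\log\prod_av_a!.
\]
The two labelled environments are conditionally independent given the type counts, which have entropy $o(n)$. The first term is therefore at least $\Hh(\tau_1\mid\Xi_1)+\Hh(\tau_2\mid\Xi_2)-o(n)$. Now~\eqref{eq:valid} and~\eqref{eq:multi} give (L2).
\end{proof}

\begin{lemma}[Attaching the leaves]\label{lem:hall}
The scheme satisfies (L3).
\end{lemma}

\begin{proof}
Condition on typical environments and on the types. For $A\subseteq U_i^*$, let $\partial A$ be the set of neighbours of $A$ in $Y_i$. All these neighbours have type $(1,1)$, and $\phi$ is uniform on this type. By validity and (E3), we have $|\partial A|\ge5|A|$ if $|A|\le n/d^3$, and $|\partial A|\ge c_0d|A|$ otherwise.

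Join $u\in U_1^*$ to $w\in U_2^*$ if $\phi(\partial\{u\})$ meets $\partial\{w\}$. In that case, mapping $u$ to $w$ creates a common edge. We claim that, with high probability, this bipartite graph has a matching covering its smaller side.

If not, K\H onig's theorem gives sets $A\subseteq U_1^*$ and $A'\subseteq U_2^*$ with
\[
\phi(\partial A)\cap\partial A'=\varnothing,\qquad|A|+|A'|>\max(|U_1^*|,|U_2^*|).
\]
By symmetry, assume that $j:=|A|\le|A'|$. Then $|U_2^*\setminus A'|<j$, so there are at most $(en/j)^{2j}$ choices for the two sets. Also $|A'|\ge n/(4d)$, whence $|\partial A'|\ge c_0n/4$.

A vertex of $K_2$ of type $(1,1)$ outside $\partial A'$ has a neighbour in $U_2^*\setminus A'$. Such vertices therefore form a fraction at most $\min\{4dj/(c_0n),\,1-c_0/4\}$ of their type. The failure probability is thus at most twice
\[
\sum_{1\le j\le n/d^3}\Bigl[\Bigl(\frac{en}j\Bigr)^2\Bigl(\frac{4dj}{c_0n}\Bigr)^5\Bigr]^j+\sum_{j>n/d^3}\Bigl[(ed^3)^2\Bigl(1-\frac{c_0}4\Bigr)^{c_0d}\Bigr]^j,
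\]
which is $o(1)$ for large $d$. This proves the claim.

Extend $\phi$ by this matching and by isomorphisms between the trees of the anchors. These trees have the same total size in the two graphs, so $|U_1^*|$ and $|U_2^*|$ differ by at most the number of discarded vertices. All but $o(n/\log n)$ vertices of $U_1$ therefore contribute their own common edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We have $f_d(x)=b_d$. By Lemmas~\ref{lem:cost} and~\ref{lem:hall}, the scheme has $\theta=2$ and $\Gamma=b_d-O(d^{14}e^{-d})$. For large $d$, this exceeds $3\theta$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

The surplus is governed by the entropy of common cores, subject to the constraint that almost all other vertices can be attached to them. The constraint always has a positive cost, and this cost is exponentially small in $d$.

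\paragraph{Existence of the limit.}
Is $\gamma_d^-=\gamma_d^+$? By~\eqref{eq:azuma}, this is a question about the convergence of $\Ee[S_n]\log n/n$. Our bounds leave an interval of length at most $d^{15}e^{-d}$ for large $d$, but they do not settle it. The difficulty is that extending a core is a constraint satisfaction problem on a sparse random graph, and one needs the exact exponential rate at which it is satisfiable.

\paragraph{The polynomial factor.}
For a core of the optimal size, the expected number of stranded vertices in each graph is asymptotic to $e^{-d-1/2}n/d$ as $d$ grows. This suggests that $b_d-\gamma_d^\pm\sim2e^{-d-1/2}/d$. We have not proved this, and we made no attempt to optimise the powers of $d$.

\paragraph{Algorithmic questions.}
Our proof selects one alignment from an exponentially large family. We do not know which surplus can be reached in polynomial time.

\begin{thebibliography}{99}
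\bibitem{BBS} \'A. Backhausz, C. Bordenave and B. Szegedy, \emph{Typicality and entropy of processes on infinite trees}, arXiv:2102.02653.
\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, \emph{Correlation and Brascamp--Lieb inequalities for Markov semigroups}, arXiv:0907.2858.
\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, arXiv:0710.0870.
\bibitem{DM} A. D'Ascenzo and R. Michielan, \emph{Maximum edge overlap between independent random regular graphs}, arXiv:2610.41735.
\bibitem{DDG} J. Ding, H. Du and S. Gong, \emph{A polynomial-time approximation scheme for the maximal overlap of two independent Erd\H os--R\'enyi graphs}, Random Structures Algorithms (2024).
\bibitem{DGH} H. Du, S. Gong and R. Huang, \emph{The algorithmic phase transition of random graph alignment problem}, Probab. Theory Related Fields (2025).
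\bibitem{G} H. Garmo, \emph{The asymptotic distribution of long cycles in random regular graphs}, Random Structures Algorithms \textbf{15} (1999), 43--92.
\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.
\bibitem{ILL} R. Impagliazzo, L. A. Levin and M. Luby, \emph{Pseudo-random generation from one-way functions}, Proc. 21st STOC (1989), 12--24.
\bibitem{KLW} J. Kahn, E. Lubetzky and N. Wormald, \emph{Cycle factors and renewal theory}, Comm. Pure Appl. Math. \textbf{70} (2017), 289--339.
\bibitem{RW} R. W. Robinson and N. C. Wormald, \emph{Almost all regular graphs are Hamiltonian}, Random Structures Algorithms \textbf{5} (1994), 363--374.
\bibitem{W} N. C. Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics 1999, Cambridge Univ. Press, 239--298.
\bibitem{WXY} Y. Wu, J. Xu and S. H. Yu, \emph{Testing correlation of unlabeled random graphs}, arXiv:2008.10097.
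\end{thebibliography}

\appendix

\section{Technical estimates for long cycles}\label{app:cycles}

We write the second moment in terms of entropy, as in~\cite{BBS}, and bound it by an inequality of Brascamp--Lieb type; compare~\cite{BCLM,CC}.

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Put $x=v/n$. The first claim follows by applying Stirling's formula to
\[
\Ee Z=\frac{n!}{(n-v)!}\,[d(d-1)]^v\,\frac{(dn-2v-1)!!}{(dn-1)!!}.
\]
Let $\nu$ be the law of a set $A\subseteq[d]$ that is empty with probability $1-x$ and is a uniform $2$-set otherwise. Let $A_j=\mathbf 1_{\{j\in A\}}$, with law $\nu_j$ and mean $p=2x/d$. A calculation gives $\Hh(A)-\frac d2\Hh(A_1)=f_d(x)/2$.

The variable $Z$ is at most $2v$ times the number of $2$-regular sub-multigraphs on $v$ vertices. For two such sub-multigraphs, record at each vertex the sets of half-edges that they use. There are $n^{O(1)}$ possible empirical laws of these two sets. By Stirling's formula and concavity of entropy, each contributes at most
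\[
n^{O(1)}\exp\bigl(n\bigl[\Hh(A,A')-\tfrac d2\Hh(A_1,A_1')\bigr]\bigr)
\]
to the second moment. Here $(A,A')$ has the empirical law symmetrised over the permutations of $[d]$, so both marginals equal $\nu$. It therefore suffices to prove that $\Ii(A;A')\ge\frac d2\Ii(A_1;A_1')$.

We first show that non-negative functions $g_j$ with $\Ee g_j(A_j)^2=1$ satisfy
\begin{equation}\label{eq:bl}
\Ee\prod_jg_j(A_j)\le1.
\end{equation}
Write $g_j(0)=\cos t_j/\sqrt{1-p}$ and $g_j(1)=\sin t_j/\sqrt p$, with $t_j\in[0,\pi/2]$. As a function of two of the angles, the left side has the form
\[
c_1\cos t_1\cos t_2+c_2\sin t_1\sin t_2+c_3\sin(t_1+t_2),\qquad c_1,c_2\ge0.
\]
This is $\frac12(c_1+c_2)\cos(t_1-t_2)$ plus a function of $t_1+t_2$. Averaging two angles thus does not decrease it, and we may assume that all $g_j$ are equal. With $y=g_j(0)$ and $z=g_j(1)$, the left side of~\eqref{eq:bl} is $y^{d-2}((1-x)y^2+xz^2)$. By the AM--GM inequality, its $(2/d)$-th power is at most $(1-p)y^2+pz^2=1$. This proves~\eqref{eq:bl}.

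For another law $\nu'$, take $g_j=(\nu'_j/\nu_j)^{1/2}$. The variational formula for the relative entropy $D$ and~\eqref{eq:bl} give $D(\nu'\|\nu)\ge\frac12\sum_jD(\nu_j'\|\nu_j)$. Apply this to the law of $A$ given $A'$ and average. We obtain
\[
\Ii(A;A')\ge\frac12\sum_j\Ii(A_j;A')\ge\frac d2\Ii(A_1;A_1'),
\]
as required.
\end{proof}

\section{Technical estimates for common stars}\label{app:stars}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Put $D=\lceil\delta^{-1/2}\rceil$. A \emph{star} is a sequence $((b_0,j_0),\dots,(b_D,j_D))$ in $[m]\times[L]$ with distinct blocks $b_0,\dots,b_D$ and $j_0\le L-D$. It is \emph{present} in a pairing if $(b_0,j_0+a)$ is paired with $(b_a,j_a)$ for $a=1,\dots,D$.

\paragraph{Sampling stars from a random pairing.}
Let $\Omega$ be one of the two ground sets. A \emph{proposal} is a uniform element of $([m]\times[L-D])\times\Omega^D$. It specifies $D$ pairs in the same way as a star, and it equals any given star with probability $q\asymp(mL)^{-D-1}$.

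Take an infinite sequence of independent proposals, and read the first $Q=\lceil mL^{1/3}\rceil$ of them. Insert each specified pair whenever its two points are distinct and still unpaired. Then complete the pairing uniformly. The result is a uniform pairing. The expected number of these proposals that are not fully inserted is $O(Q^2/(mL))=o(m)$.

Now let $z_1,\dots,z_T$, with $T\le m$, be random stars adapted to a filtration, and let $p_t$ be the law of $z_t$ given the past. Put $\tilde p_t=\min(p_t,L^{1/4}q)$, and let $w_t$ be its total mass. We generate $z_t$ as follows. With probability $w_t$, read new proposals until one is accepted, accepting a star $z$ with probability $\tilde p_t(z)/(L^{1/4}q)$. Otherwise, sample from the normalisation of $p_t-\tilde p_t$.

This gives $z_t$ the correct law and uses at most $L^{1/4}$ proposals per step in expectation. With high probability, fewer than $Q$ proposals are used in total. We have thus coupled the stars with a uniform pairing, independent of the information at time zero, in such a way that
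\begin{equation}\label{eq:sampling}
\Ee\,\#\{t:z_t\text{ is not present}\}\le\sum_t\Pp\bigl(p_t(z_t)>L^{1/4}q\bigr)+o(m).
\end{equation}

\paragraph{The first pairing.}
Put $T=\lfloor(1-1/D)m/(D+1)\rfloor$, and choose $T$ stars with disjoint blocks, uniformly and one at a time. At least $m/D$ blocks always remain, so every conditional probability is $O(q)$. By~\eqref{eq:sampling}, we can couple them with $R_1$ so that, in expectation, all but $o(m)$ are present. Let $\mathcal A$ be the unordered set of these stars.

\paragraph{The second pairing.}
Independently, choose $\rho$ uniformly from $\Phi$, and a uniform ordering $a_1,\dots,a_T$ of $\mathcal A$. Put $z_t=\rho a_t$. The information at time zero is $(\mathcal A,R_1)$, and step $t$ reveals $(a_t,z_t)$. Let $\nu_t$ be the law of $\rho$ given the first $t-1$ steps. It depends only on $(a_u,z_u)_{u<t}$, and
\[
p_t(z_t)=\frac1{T-t+1}\sum_{u\ge t}\nu_t\{\rho':\rho'a_u=z_t\}.
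\]
Given $\rho$ and $a_1,\dots,a_t$, each $a_u$ with $u>t$ is uniform among $\Theta(1/q)$ stars. Moreover, $\sum_a\nu_t\{\rho':\rho'a=z_t\}\le1$, where the sum is over all stars. The terms with $u>t$ therefore contribute $O(q)$ to $p_t(z_t)$ in expectation. They exceed $L^{1/4}q/2$ with probability $o(1)$.

For the remaining term, put $i_t=-\log\nu_t\{\rho':\rho'a_t=z_t\}$. If $t\le T-m^{3/4}$ and $i_t\ge(D+\frac12)\log m$, this term contributes at most $m^{-D-5/4}=o(q)$. By the chain rule,
\[
\sum_t\Ee i_t\ge\log|\Phi|-\bigl(m-(D+1)T\bigr)\log m\ge\bigl((D+1)T-\delta m\bigr)\log m.
\]
By~\eqref{eq:info}, we also have $\Ee\bigl(i_t-(D+1)\log m\bigr)^+\le1$. Hence, the expected number of $t$ with $i_t<(D+\frac12)\log m$ is at most $2\delta m+o(m)$. By~\eqref{eq:sampling}, we can couple with a uniform $R_2$, independent of $R_1$, so that at most $2\delta m+o(m)$ of the $z_t$ are absent in expectation.

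Each $t$ for which $a_t$ is present in $R_1$ and $z_t$ is present in $R_2$ gives $D$ common pairs. These pairs form a forest of stars, so there are at most $m$ of them. Their expected number is at least
\[
D(T-2\delta m)-o(m)\ge\Bigl(1-\frac2D-2D\delta-o(1)\Bigr)m\ge\bigl(1-6\sqrt\delta-o(1)\bigr)m.
\]
Markov's inequality, applied to the shortfall from $m$, completes the proof.
\end{proof}

\end{document}
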